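\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\title{Fractional stable fields on the Sierpi\'nski gasket\\ are determined by their germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the fractional stable field $(-\Delta)^{-s}W_{K,\alpha}$ on the Sierpi\'nski gasket can be predicted without error from local observations. If $\alpha<2$ and $s$ is not an integer, its restriction to any nonempty open set almost surely determines the whole field and every atom of the noise. If $\alpha=2$ or $s$ is an integer, no open set that is not dense determines the field. The results hold for Neumann and for Dirichlet boundary conditions, and the first one holds for every L\'evy noise without Gaussian part. Unique continuation fails on the gasket, which carries eigenfunctions supported in arbitrarily small cells. The reconstruction is nonlinear and rests on spectral decimation.
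\end{abstract}

\noindent{\footnotesize{\it Keywords:} Fractional stable fields, prediction, germ $\sigma$-field, localized eigenfunctions, spectral decimation.}\\
{\footnotesize{\it 2020 Mathematics Subject Classification.} Primary: 60G52, 60G25; Secondary: 60G60, 60G17, 28A80.}

\tableofcontents

\section{Introduction}

A basic question about a random field is how much its values on one region reveal about its values elsewhere. For the Euclidean fractional Gaussian fields $(-\Delta)^{-s}W$, where $W$ is a white noise, this is a problem of Hilbert space geometry and is well understood. The Markov property goes with locality of the inverse covariance \cite{Pitt}, and conditional laws are described by fractional Dirichlet problems \cite{LSSW}. Norros and Saksman \cite{NS} proved that the increments of fractional Brownian motion near two distinct times become independent as the windows shrink. They asked whether fractional L\'evy processes behave in the same way.

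For stable fields, conditional laws are seldom explicit, and the theory has concentrated on linear substitutes. These include linear prediction and extrapolation \cite{CS,KSS} and local nondeterminism \cite{Nolan}, which bounds the error of linear predictors from below. The closest nonlinear result that we know is due to Zhao \cite[Theorem 20.23]{Zhao}. It treats fractional L\'evy processes on the line whose noise has locally finitely many jumps, and recovers these jumps from the derivatives of the path on an interval. Its analytic counterpart is the antilocality of the fractional Laplacian: a function $u$ such that $u$ and $(-\Delta)^su$ vanish on a common open set is zero \cite{Riesz,GSU,FKU}.

On the Sierpi\'nski gasket $K$, fractional Gaussian fields were constructed in \cite{BL22,BC}. Baudoin and Lacaux \cite{BL24} then introduced the fractional stable fields
\[
X_{s,\alpha}=(-\Delta)^{-s}W_{K,\alpha},\qquad s>0,\quad 0<\alpha\le2,
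\]
where $W_{K,\alpha}$ is a symmetric $\alpha$-stable random measure, and studied their continuity and their invariance properties. Antilocality is false in this setting. Every cell of $K$ supports infinitely many eigenfunctions of $\Delta$ \cite{FS,BK}, and adding one of them to the noise leaves the field unchanged outside the cell. One would therefore expect a local observation to miss most of the field, as it does when $\alpha=2$.

The purpose of this paper is to show that this expectation is wrong for $\alpha<2$, and to settle the question for all parameters. Let $\cF_U$ be the $\sigma$-field generated by $X_{s,\alpha}$ on a nonempty open set $U$ that is not dense. We prove in Theorems \ref{main} and \ref{mainD} that
\begin{equation}\label{dichotomy}
\cF_U=\cF_K\quad\Longleftrightarrow\quad \alpha<2\ \text{ and }\ s\notin\N=\{1,2,\dots\}.
\end{equation}
In that case the germ of the field at any one point determines the position and the size of every atom of the noise. For the parameters that give continuous paths, these paths obey an identity theorem: on a set of probability one, two paths that agree on an open set agree everywhere. The same reconstruction works for every L\'evy noise without Gaussian part, whereas any Gaussian part rules it out.

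The proof has two steps. The first identifies $\cF_U$ with the $\sigma$-field of the variables $W_{K,\alpha}(f)$, where $f$ ranges over the space $\cV_U$ of functions orthogonal to all eigenfunctions that vanish on $U$. It combines two known ideas, the detection of jumps by power variations (see \cite{BLP}) and the use of the heat semigroup and Carlson's theorem to prove antilocality (see \cite{FKU}). If eigenfunctions had the unique continuation property, this step would end the proof. On the gasket $\cV_U$ has infinite codimension.

The second step is the main one. It shows that an atomic noise cannot hide in the missing directions. At the fixed point $4$ of spectral decimation the extension matrices are signed permutations, a fact used in \cite{CHQSZ} to construct bounded eigenfunctions on Sierpi\'nski lattices. Following orbits that approach this point, we find in $\cV_U$ bounded functions that are the scalar product of a rapidly oscillating carrier and a fixed \emph{envelope} $b$ with values in $\R^3$. As in Wiener's lemma, averaging their squared integrals against the noise yields the quadratic form $\sum_i\gamma_i^2|b(\xi_i)|^2$, where the $\xi_i$ are the atoms and the $\gamma_i$ their sizes. We then show that a point outside the observed cell is an atom exactly when evaluation at that point is bounded for this form.

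The first step needs only heat kernel upper bounds and is valid on the compact fractional spaces of Barlow \cite{Barlow} with walk dimension less than $4$. The second uses the structure of the gasket, and the conclusion is false on some other spaces; see Section \ref{other}.

Section 2 contains the deterministic analysis on the gasket. Section 3 proves \eqref{dichotomy} for Neumann fields, and Section 4 treats Dirichlet fields and other spaces. An off-diagonal estimate is proved in Appendix A.

\section{Sierpi\'nski gasket and Neumann Laplacian}

\subsection{Notation and heat kernel estimates}

Let $q_0,q_1,q_2$ be the vertices of an equilateral triangle of side $1$, and let $F_j(x)=(x+q_j)/2$. The gasket $K$ is the attractor of these maps. It carries the Euclidean distance $d$ and the normalized Hausdorff measure $\mu$. For a word $w=w_1\cdots w_n$ in the letters $0,1,2$, put $|w|=n$ and $F_w=F_{w_1}\circ\dots\circ F_{w_n}$. The set $K_w=F_w(K)$ is a \emph{cell} of level $n$, with \emph{corners} $F_wq_j$. Let $V_n$ be the set of corners of level $n$, and $V_*=\bigcup_nV_n$.

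Each $x\in K\setminus V_*$ has a unique address in $\Sigma=\{0,1,2\}^{\N}$, and $\mu$ corresponds to the uniform product measure. We regard functions on $\Sigma$ as functions on $K\setminus V_*$. We write $x|n=x_1\cdots x_n$ and denote the shift by $S$.

Let $L=-\Delta$ be the standard Neumann Laplacian \cite{Kigami}, and $P_t=e^{-tL}$. With $d_h=\log_23$ and $d_w=\log_25$, the heat kernel satisfies \cite{BP}
\begin{equation}\label{HK}
0\le p_t(x,y)\le Ct^{-d_h/d_w}\exp\Bigl(-c\bigl(d(x,y)^{d_w}/t\bigr)^{\beta}\Bigr),\qquad 0<t\le1,\quad \beta=\frac1{d_w-1}.
\end{equation}
The spectrum of $L$ is discrete and its kernel consists of the constants. We write $\Pi_\lambda$ for the spectral projections, $\cH=(\ker L)^\perp$, and $L^a=\sum_{\lambda>0}\lambda^a\Pi_\lambda$ for real $a$. The space $L^2(U)$ consists of the functions in $L^2(K,\mu)$ that vanish outside $U$.

Every cell supports infinitely many linearly independent eigenfunctions with positive eigenvalues \cite{FS,BK}. They are called \emph{localized}.

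\begin{lemma}\label{offdiag}
Let $\delta,s>0$ and $0<\vartheta<\pi/2$. There are $C,c>0$ such that, for all $g,\varphi\in L^2$ with supports at distance at least $\delta$,
\begin{align}
|\langle P_zg,\varphi\rangle|&\le Ce^{-c|z|^{-\beta}}\|g\|_1\|\varphi\|_2,&&|\arg z|\le\vartheta,\label{sector}\\
|\langle L^sP_tg,\varphi\rangle|&\le C\|g\|_1\|\varphi\|_2,&&t>0.\label{fracoff}
\end{align}
\end{lemma}

\begin{proof}
See Appendix A.
\end{proof}

\subsection{Fractional powers and visible functions}

\begin{definition}
For a nonempty open set $U$, let $\cV_U$ be the orthogonal complement in $L^2$ of the set of eigenfunctions of $L$ that vanish on $U$.
\end{definition}

The next statement is what survives of antilocality.

\begin{proposition}\label{runge}
Let $s>0$, $s\notin\N$. The functions $L^{-s}f+g$, with $f\in\cH\cap L^2(U)$ and $g\in L^2(U)$, form a dense subspace of $\cV_U$.
\end{proposition}

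\begin{proof}
These functions are orthogonal to each eigenfunction that vanishes on $U$. Conversely, let $u\in L^2$ be orthogonal to all of them. Then $u=0$ on $U$, and there is $k\in\ker L$ such that $u'=L^{-s}u-k$ vanishes on $U$. It suffices to prove that every $\Pi_\lambda u$ vanishes on $U$.

Fix $\varphi\in L^2$ supported at positive distance from $K\setminus U$. The numbers $c_\lambda=\langle\Pi_\lambda u,\varphi\rangle$ are summable, and
\[
h(t)=\langle P_tu,\varphi\rangle=\sum_\lambda c_\lambda e^{-\lambda t}
\]
satisfies \eqref{sector}. Hence $H(z)=\int_0^\infty h(t)t^{-z-1}dt$ is holomorphic for $\operatorname{Re}z>0$. For $\operatorname{Re}z<0$, put $\zeta(z)=\sum_{\lambda>0}c_\lambda\lambda^z$. Then
\[
\Gamma(-z)\zeta(z)=\int_0^1h(t)t^{-z-1}dt+\int_1^\infty(h(t)-c_0)t^{-z-1}dt+\frac{c_0}z .
\]
Both integrals are entire in $z$, and the right side equals $H(z)$ for $\operatorname{Re}z>0$. So $\zeta$ extends to an entire function, equal to $H(z)/\Gamma(-z)$ on the right half-plane. In particular $\zeta(n)=0$ for $n\in\N$.

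The same argument applies to $u'$, whose associated function is $\zeta(z-s)$. Thus $\zeta(n-s)=0$ for $n\in\N$. Since $s\notin\N$, the number $\Gamma(s-n)$ is finite, and so $H(n-s)=0$ for all integers $n>s$.

Let $z=a+ib$ with $a\ge1$. Rotating the integral to the ray $\arg t=-\vartheta\operatorname{sgn}b$ and using \eqref{sector}, we get
\[
|H(z)|\le Ce^{Ca-\vartheta|b|}\,\Gamma(a/\beta).
\]
We also have $|\Gamma(x+iy)|\ge\Gamma(x)(\cosh\pi y)^{-1/2}$ for $x\ge1/2$. Therefore
\[
\bigl|H(z)/\Gamma(z/\beta)\bigr|\le C\exp\Bigl(Ca+\Bigl(\frac{\pi}{2\beta}-\vartheta\Bigr)|b|\Bigr).
\]
Since $1/\beta=d_w-1<3$, we can choose $\vartheta<\pi/2$ so that the coefficient of $|b|$ is less than $\pi$. By Carlson's theorem \cite[Section 9.2]{Boas}, a holomorphic function with this growth on a right half-plane cannot vanish on a progression of step $1$ unless it is zero. Thus $H=0$, so $h=0$ and all $c_\lambda$ vanish. As $\varphi$ is arbitrary, the proof is complete.
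\end{proof}

\subsection{Spectral decimation and envelopes}\label{decim}

Two points of $V_n$ are neighbours if they are corners of the same cell of level $n$. For $u:V_n\to\R$ and $|w|\le n$, put $u_w=(u(F_wq_j))_{j=0,1,2}\in\R^3$. Define
\[
D_nu(p)=4\bigl(u(p)-\text{average of $u$ over the neighbours of $p$}\bigr).
\]
The matrix of $D_n$ has integer entries. It is symmetric and nonnegative for the scalar product $\langle u,u'\rangle_n=3^{-n-1}\sum_{|w|=n}u_w\cdot u'_w$.

Let $R(z)=z(5-z)$. For $z\notin\{2,5\}$, define $3\times3$ matrices $A_j(z)$ by
\[
(A_j(z)v)_j=v_j,\qquad (A_j(z)v)_k=\frac{(4-z)(v_j+v_k)+2v_l}{(2-z)(5-z)},\qquad \{j,k,l\}=\{0,1,2\}.
\]
Their eigenvalues are $1$,
\[
a_+(z)=\frac{6-z}{(2-z)(5-z)}\qquad\text{and}\qquad a_-(z)=\frac1{5-z}.
\]
For $A_0(z)$, the last two belong to the eigenvectors $(0,1,1)$ and $(0,1,-1)$. We use the following standard facts \cite{FS}, \cite[Chapter 3]{Strichartz}; the first is a direct computation.
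\begin{itemize}
\item[(D1)] Let $z\notin\{2,5\}$, and extend $u$ from $V_n$ to $V_{n+1}$ by $u_{wj}=A_j(z)u_w$. Then $(D_{n+1}-z)u$ vanishes on $V_{n+1}\setminus V_n$ and equals $a_+(z)(D_n-R(z))u$ on $V_n$.
\item[(D2)] Every eigenfunction of $L$ is continuous, and for all large $n$ its restriction to $V_n$ is an eigenvector of $D_n$.
\end{itemize}
The inverse branches of $R$ are $\phi_\pm(z)=\frac12(5\pm\sqrt{25-4z})$. Both have Lipschitz constant $5^{-1/2}$ on $(-\infty,5]$. The branch $\phi_+$ maps $J=[3,5]$ into itself and fixes $4$. The branch $\phi_-$ maps $(-\infty,5]$ into itself and fixes $0$.

The matrices $\rho_j=A_j(4)$ are orthogonal involutions; for instance $\rho_0v=(v_0,-v_2,-v_1)$. They permute the vertices
\[
(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1)
\]
of a regular tetrahedron, as the three transpositions that move the first vertex. The products $\rho_j\rho_k$ therefore generate the rotation group $G$ of this tetrahedron. It has order $12$ and is generated by the cyclic permutations of coordinates and the diagonal sign matrices of determinant $1$. Consequently
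\begin{equation}\label{schur}
\sum_{g\in G}gv=0,\qquad \frac1{12}\sum_{g\in G}(gv)(gv)^{\mathsf T}=\frac{|v|^2}3I,\qquad v\in\R^3.
\end{equation}
For $x\in\Sigma$ we put
\[
g_n(x)=\rho_{x_n}\cdots\rho_{x_1},\qquad \pi_n(x)=(g_{2n}(x),S^{2n}x)\in G\times\Sigma .
\]

From now on $U$ is a nonempty open set and $o$ is a nonempty word with $K_o\subset U$. For a word $v$ and $m\ge|v|$, let
\[
\cU_m(z,v)=\{u:V_m\to\R\ :\ (D_m-z)u=0\text{ on }V_m\setminus K_v\}.
\]
An \emph{orbit} is a sequence $(z_n)_{n\ge m}$, with $m\ge|o|$, such that
\[
z_m\in\{-\pi,-2\pi,-3\pi,\dots\},\qquad z_n=R(z_{n+1})\text{ for }n\ge m,\qquad z_n\in J\text{ for large }n.
\]
There are countably many orbits, and each converges geometrically to $4$. All their terms are transcendental, so they avoid $2,5,6$ and the spectra of the $D_n$. Every allowed value of $z_m$ starts an orbit: apply $\phi_-$ until the value lies in $(-6,0)$, and then apply $\phi_+$ forever.

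Given an orbit and $u\in\cU_m(z_m,o)$, extend $u$ to $V_*$ by (D1), with parameter $z_n$ at level $n$. Then $u|_{V_n}\in\cU_n(z_n,o)$ for all $n\ge m$. The vectors $b_n(x)=g_n(x)^{-1}u_{x|n}$ satisfy
\[
b_{n+1}(x)=g_{n+1}(x)^{-1}A_{x_{n+1}}(z_{n+1})g_n(x)\,b_n(x).
\]
The matrix in this recursion is invertible and equals $I+O(|z_{n+1}-4|)$. Hence $b_n$ converges uniformly to a continuous function $b:\Sigma\to\R^3$, and
\begin{equation}\label{comparable}
C^{-1}|u_{x|m}|\le|b(x)|\le C|u_{x|m}|.
\end{equation}
Here $C$ depends only on the sequence of values $(z_{m+k})_{k\ge0}$, and not on $m$, $u$ or $x$.

\begin{definition}
The function $b$ is the \emph{envelope} of $u$ along the orbit. We denote by $\cB$ the linear span of all envelopes. It is spanned by a countable set.
\end{definition}

The following lemma produces functions in $\cV_U$ with a prescribed envelope.

\begin{lemma}\label{carrier}
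There is a continuous function $\theta:\Sigma\to\R^3$, not identically zero, with the following property. Put $Z_n(x)=g_{2n}(x)^{-1}\theta(S^{2n}x)$. For each $b\in\cB$ there are bounded functions $f_n\in\cV_U$ such that $\|f_n-Z_n\cdot b\|_\infty\to0$.
\end{lemma}

\begin{proof}
For $z\in J$, let $y_k=\phi_-^k(z)$. Then $0<y_k<3/2$ and $A_j(y_k)=A_j(0)+O(5^{-k/2})$. The matrix $A_j(0)$ is stochastic and has a column bounded below by $2/5$, so it contracts the oscillation of a vector by the factor $3/5$. It follows that the vectors $A_{x_k}(y_k)\cdots A_{x_1}(y_1)v$ stay bounded, and that their oscillations and their increments decay geometrically. Thus
\[
A_{x_k}(y_k)\cdots A_{x_1}(y_1)v\longrightarrow(\theta(z,x)\cdot v)\,(1,1,1)
\]
uniformly on $J\times\Sigma$, for some continuous function $\theta(z,x)$. Since $\theta(z,000\cdots)=(1,0,0)$, the function $\theta=\theta(4,\cdot)$ is not zero.

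By linearity we may assume that $b$ is the envelope of $u$ along $(z_n)$. For large $n$, keep $u$ on $V_{2n}$ and extend it by (D1) with the parameters $z_k'=\phi_-^{k-2n}(z_{2n})$, $k>2n$. Call the result $u'$. Then $u'_{x|k}\to f_n(x)(1,1,1)$ uniformly as $k\to\infty$, where
\[
f_n(x)=\theta(z_{2n},S^{2n}x)\cdot u_{x|2n}=\bigl(g_{2n}(x)^{-1}\theta(z_{2n},S^{2n}x)\bigr)\cdot b_{2n}(x).
\]
This gives $\|f_n-Z_n\cdot b\|_\infty\to0$.

Let $\Phi$ be an eigenfunction that vanishes on $U$. By (D2), for large $k$ we have $D_k\Phi=\lambda_k\Phi$ with $\lambda_k$ algebraic. Since $(D_k-z_k')u'$ is supported in $K_o$,
\[
(\lambda_k-z_k')\langle u',\Phi\rangle_k=\langle(D_k-z_k')u',\Phi\rangle_k=0.
\]
As $z_k'$ is transcendental, $\langle u',\Phi\rangle_k=0$. Letting $k\to\infty$ gives $\int f_n\Phi\,d\mu=0$, so $f_n\in\cV_U$. For the finitely many remaining $n$, take $f_n=0$.
\end{proof}

Leaving the fixed point for one step and then returning to it multiplies an envelope by an oscillating matrix.

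\begin{lemma}\label{module}
There is a continuous function $M:G\times\Sigma\to\R^{3\times3}$ with the following properties.
\begin{enumerate}
\item For each $b\in\cB$ there are $b^{[n]}\in\cB$ such that $\|b^{[n]}-(M\circ\pi_n)b\|_\infty\to0$.
\item Let $\cT$ be the range of $M$. Every $3\times3$ matrix is a linear combination of nonempty products of matrices $\tau-\tau'$, with $\tau,\tau'\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in J$, let $y_1=\phi_-(z)$ and $y_{k+1}=\phi_+(y_k)$. Then $y_1\in(0,2)$ and $y_k\in(3,5)$ for $k\ge2$, and $y_k\to4$ geometrically. The limit
\[
B(z,x)=\lim_{k\to\infty}g_k(x)^{-1}A_{x_k}(y_k)\cdots A_{x_1}(y_1)
\]
is uniform, hence continuous on $J\times\Sigma$. Put $M(g,x)=g^{-1}B(4,x)g$.

Let $b$ be the envelope of $u$ along $(z_n)$. For large $n$, keep the orbit up to level $2n$, then apply $\phi_-$ once and $\phi_+$ forever. This is again an orbit. Since $g_{2n+k}(x)=g_k(S^{2n}x)g_{2n}(x)$, the envelope of $u$ along it is
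\[
b^{[n]}(x)=g_{2n}(x)^{-1}B(z_{2n},S^{2n}x)\,g_{2n}(x)\,b_{2n}(x).
\]
Assertion 1 follows.

Now let $B^0=B(4,000\cdots)$, so that $y_1=1$. The vectors $(0,1,1)$ and $(0,1,-1)$ are eigenvectors of $B^0$, with the nonzero eigenvalues
\[
c_+=\prod_{k\ge1}(-a_+(y_k)),\qquad c_-=\prod_{k\ge1}a_-(y_k).
\]
All the factors are positive except $-a_+(1)=-5/4$. Hence $c_+<0<c_-$, and $B^0_{12}=B^0_{21}=(c_+-c_-)/2\ne0$. Summing over the four matrices $g=\operatorname{diag}(\epsilon_0,\epsilon_1,\epsilon_2)$ in $G$ gives
\[
\frac14\sum_g\epsilon_1\epsilon_2\,g^{-1}B^0g=B^0_{12}\,(E_{12}+E_{21}),
\]
where the $E_{jk}$ are the matrix units. The coefficients on the left sum to zero, so $E_{12}+E_{21}$ is a linear combination of differences $\tau-\tau'$. Since $\cT$ is invariant under conjugation by $G$, so is every $E_{jk}+E_{kj}$ with $j\ne k$. Finally, $(E_{jk}+E_{kj})(E_{kl}+E_{lk})=E_{jl}$ for distinct $j,k,l$, and $E_{jl}E_{lj}=E_{jj}$.
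\end{proof}

\subsection{Separation of points}

\begin{lemma}\label{separate}
\begin{enumerate}
\item There is $b^*\in\cB$ that vanishes nowhere.
\item Let $x,y\in K\setminus(V_*\cup K_o)$. If there is a constant $C$ such that $C^{-1}|b(x)|\le|b(y)|\le C|b(x)|$ for all $b\in\cB$, then $x=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z<0$, the function $(D_m-z)^{-1}\one_{K_o}$ is positive and belongs to $\cU_m(z,o)$. Assertion 1 thus follows from \eqref{comparable}.

For Assertion 2, suppose $x\ne y$. Let $v$ be the shortest prefix of $o$ such that $K_v$ contains neither point. Write $v=wi$. Exchanging $x$ and $y$ if necessary, we have $x\in K_{wj}$ for some $j\ne i$. Let $k$ be the third letter. Throughout, $z<0$ and $m$ is large.

\emph{Step 1: every element of $\cU_m(z,v)$ agrees outside $K_v$ with an element of $\cU_m(z,o)$.} Let $\psi$ be supported in $V_m\setminus K_v$ and orthogonal to $\cU_m(z,o)$. By duality it suffices to show that $\psi$ is orthogonal to $\cU_m(z,v)$.

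The space $\cU_m(z,o)$ is the image under $(D_m-z)^{-1}$ of the functions supported in $K_o$. So $h=(D_m-z)^{-1}\psi$ vanishes on $V_m\cap K_o$. Moreover $(D_m-z)h=0$ on $V_m\cap K_v$. By the maximum principle, $h$ coincides on $K_v$ with the extension of its corner values given by (D1), with the negative parameters $R^{m-n}(z)$ at level $n$. Hence $h_o$ is the image of $h_v$ under an invertible matrix. It follows that $h_v=0$, and then that $h=0$ on $V_m\cap K_v$. This is the required orthogonality.

\emph{Step 2: decay away from a corner.} Let $c$ be a corner of $K_v$. Let $u\in\cU_m(z,v)$ equal $1$ at $c$ and $0$ on the rest of $V_m\cap K_v$. For $a\in V_m\setminus K_v$, let $n_c(a)$ be the least length of a path in $V_m$ from $a$ to $c$ that meets $K_v$ only at its last point. Put $\eta=4/(4-z)\in(0,1)$.

Outside $K_v$, the function $u$ is $\eta$ times its average over neighbours. Thus $u(a)$ is the expectation of $\eta^{\mathsf t}$, where $\mathsf t$ is the hitting time of $K_v$ by simple random walk started at $a$, on the event that the walk hits $K_v$ at $c$. Degrees are at most $4$, so
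\begin{equation}\label{decay}
(\eta/4)^{n_c(a)}\le u(a)\le\eta^{n_c(a)}.
\end{equation}

\emph{Step 3: path lengths distinguish $x$ from $y$.} Let $\ell=2^{m-|v|}$, and define points $p,p',r$ by
\[
K_v\cap K_{wj}=\{p\},\qquad K_v\cap K_{wk}=\{p'\},\qquad K_{wj}\cap K_{wk}=\{r\}.
\]
Let $\chi_p,\chi_r$ be the barycentric coordinates attached to the corners $p,r$ of $K_{wj}$, viewed as affine functions on the plane. Along an edge of $V_m$ they change by $0$ or $\pm1/\ell$. Every vertex of $K_{wj}$ other than $p$ has a neighbour in $K_{wj}$ where $\chi_p$ is larger, and likewise for $r$. For a vertex $a$ of $K_{wj}$ that is not one of its corners, we claim that
\begin{equation}\label{lengths}
n_p(a)=\ell(1-\chi_p(a)),\qquad n_{p'}(a)=\ell(2-\chi_r(a)).
\end{equation}
The first formula is given by a path along which $\chi_p$ increases. For the second, go to $r$ along a path on which $\chi_r$ increases, which avoids $p$, and then follow the side of $K_{wk}$ from $r$ to $p'$. Conversely, a path counted in $n_{p'}(a)$ must enter $K_{wk}$ through $r$ or through $F_wq_k$, where $\chi_r$ equals $1$ and $2$ respectively. It then needs at least $\ell$ more steps to reach $p'$. This proves \eqref{lengths}.

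Similarly, a path to $p$ from a vertex $a\notin K_v\cup K_{wj}$ must enter $K_{wj}$ through a corner other than $p$. Hence
\begin{equation}\label{outside}
n_p(a)\ge\ell+2^md(a,K_{wj}).
\end{equation}

If $y\notin K_{wj}$, take $c=p$. If $y\in K_{wj}$, then $x$ and $y$ differ in $\chi_p$ or in $\chi_r$; take $c=p$ or $c=p'$ accordingly. By \eqref{lengths} and \eqref{outside}, there are numbers $0<t_1<t_2$ and an ordering $x',x''$ of the two points with the following property. For all large $m$, we have $n_c\le t_1\ell$ at the corners of $K_{x'|m}$ and $n_c\ge t_2\ell$ at the corners of $K_{x''|m}$.

\emph{Step 4: conclusion.} Fix $z\in\{-\pi,-2\pi,\dots\}$ so negative that $\Lambda=(\eta/4)^{t_1}\eta^{-t_2}>1$. By \eqref{decay}, the function $u$ of Step 2 satisfies $u_{x'|m}\ne0$ and $|u_{x'|m}|\ge\Lambda^\ell|u_{x''|m}|$. For large $m$ these two cells are disjoint from $K_v$. So Step 1 provides an element of $\cU_m(z,o)$ with the same two properties. Take its envelope along an orbit with $z_m=z$, using the same sequence of values for every $m$. By \eqref{comparable}, the ratio $|b(x')|/|b(x'')|$ is unbounded over $b\in\cB$, a contradiction.
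\end{proof}

\subsection{Locating point masses}

We equip $G\times\Sigma$ with the product of the uniform measure and $\mu$.

\begin{definition}
A finite or countable family $(\xi_i)$ in $K\setminus V_*$ is \emph{generic} if, for all distinct indices $i_1,\dots,i_k$, the sequence $(\pi_n(\xi_{i_1}),\dots,\pi_n(\xi_{i_k}))_{n\ge1}$ is equidistributed in $(G\times\Sigma)^k$.
\end{definition}

We have $\pi_n(x)=T^n(I,x)$, where $T(g,x)=(g_2(x)g,S^2x)$. The random walk on $G$ with steps $\rho_j\rho_k$ is irreducible, and it is aperiodic because $\rho_j^2=I$. So $T$ is mixing and its Cartesian powers are ergodic. The set $(\{I\}\times\Sigma)^k$ has positive measure. By the ergodic theorem, an i.i.d.\ sequence with law $\mu$ is therefore almost surely generic.

For a generic family, \eqref{schur} gives
\begin{equation}\label{orth}
\lim_{N\to\infty}\frac1N\sum_{n=1}^NZ_n(\xi_i)Z_n(\xi_j)^{\mathsf T}=\kappa\,\delta_{ij}I,\qquad\kappa=\frac13\int|\theta|^2d\mu>0.
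\end{equation}
By mixing and \eqref{schur}, we also have
\begin{equation}\label{meanzero}
\lim_{n\to\infty}\int Z_n\cdot b\,d\mu=0,\qquad b\in\cB.
\end{equation}

The next proposition is the key to the reconstruction. In the language of orthogonal polynomials, it says that the Christoffel function of $\cB$ for a generic atomic measure is positive only at the atoms. Note that no genericity is required of the point $y$.

\begin{proposition}\label{locate}
Let $(\xi_i)_{i\in\mathcal I}$ be a generic family in $K\setminus K_o$, and let $\gamma_i\ne0$ with $\sum_i\gamma_i^2<\infty$. Suppose that $y\in K\setminus(V_*\cup K_o)$ and $C<\infty$ satisfy
\begin{equation}\label{bpe}
|b(y)|^2\le C\sum_{i\in\mathcal I}\gamma_i^2|b(\xi_i)|^2\qquad\text{for all }b\in\cB.
\end{equation}
Then $y=\xi_i$ for some $i$.
\end{proposition}

\begin{proof}
Let $\mathsf H$ be the Hilbert space of families $v=(v_i)_{i\in\mathcal I}$ in $\R^3$ with $\sum_i\gamma_i^2|v_i|^2<\infty$. Let $\mathsf H_1$ be the closure of the set of families $(b(\xi_i))_i$, $b\in\cB$. By \eqref{bpe}, evaluation at $y$ extends to a bounded linear map $e:\mathsf H_1\to\R^3$. Let $\mathsf H_0$ be its kernel.

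Fix any $\tau=(\tau_i)\in\cT^{\mathcal I}$, and let it act on $\mathsf H$ by $(\tau v)_i=\tau_iv_i$. By genericity there is a sequence $n_k\to\infty$ such that $M(\pi_{n_k}(\xi_i))\to\tau_i$ for every $i$. Passing to a subsequence, we may assume that $M(\pi_{n_k}(y))$ also converges, to some matrix $\tau_*$. Lemma \ref{module} and dominated convergence show that
\[
\tau v\in\mathsf H_1\quad\text{and}\quad e(\tau v)=\tau_*e(v),
\]
first for $v=(b(\xi_i))_i$ and then, by continuity, for all $v\in\mathsf H_1$. Thus $\mathsf H_0$ and $\mathsf H_1$ are both invariant under every $\tau\in\cT^{\mathcal I}$.

Take differences of two such $\tau$ that differ only in the $i$th coordinate, and use Assertion 2 of Lemma \ref{module}. We find that both spaces are invariant under every operator that applies an arbitrary matrix to the $i$th coordinate and annihilates the others. A closed subspace with this property has the form $\{v:v_i=0\text{ for all }i\in\mathcal J\}$ for some $\mathcal J\subset\mathcal I$.

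Since $b^*$ vanishes nowhere, $\mathsf H_1=\mathsf H$ and $e\ne0$. The codimension of $\mathsf H_0$ is therefore between $1$ and $3$. It also equals $3|\mathcal J|$, so $\mathsf H_0=\{v:v_i=0\}$ for a single index $i$. Hence there is an invertible matrix $E$ with $b(y)=Eb(\xi_i)$ for all $b\in\cB$. By Lemma \ref{separate}, $y=\xi_i$.
\end{proof}

\section{Neumann fractional stable random fields}

\subsection{Background on L\'evy noises}

Let $a\in\R$, and let $\nu$ be a measure on $\R\setminus\{0\}$ with $\int\min(1,t^2)\,\nu(dt)<\infty$. Let $\cN$ be a Poisson measure on $K\times(\R\setminus\{0\})$ with intensity $\mu\otimes\nu$. The associated \emph{L\'evy noise without Gaussian part} is defined for bounded $f$ by
\begin{equation}\label{levyito}
W(f)=a\mu(f)+\int_{|t|>1}tf(x)\,\cN(dx,dt)+\int_{|t|\le1}tf(x)\,(\cN-\mu\otimes\nu)(dx,dt),
\end{equation}
where $\mu(f)=\int f\,d\mu$. For $a=0$ and $\nu(dt)=c_\alpha|t|^{-1-\alpha}dt$ with $0<\alpha<2$, this is the symmetric stable random measure $W_{K,\alpha}$, for which $\E e^{iW(f)}=\exp(-\|f\|_\alpha^\alpha)$; see \cite[Chapter 3]{ST}. The noise $W_{K,2}$ is a Gaussian white noise. A general L\'evy noise is the sum of \eqref{levyito} and an independent multiple of $W_{K,2}$.

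We realize $\cN$ as $\sum_{i:\gamma_i\ne0}\delta_{(\xi_i,\gamma_i)}$. Here $\gamma=(\gamma_i)_{i\ge1}\in\ell^2$ lists the points of a Poisson process of intensity $\nu$, completed by zeros if necessary. The $\xi_i$ are i.i.d.\ with law $\mu$ and independent of $\gamma$. The variable $W(1)$ is a function of $\gamma$, and
\begin{equation}\label{series}
W(f)=W(1)\mu(f)+\sum_i\gamma_i\bigl(f(\xi_i)-\mu(f)\bigr).
\end{equation}
Given $\gamma$, the terms of the series are independent and centered. Thus
\begin{equation}\label{L2}
\E\bigl[W(f)^2\mid\gamma\bigr]\le\Bigl(W(1)^2+\sum_i\gamma_i^2\Bigr)\|f\|_2^2,
\end{equation}
and $W$ extends to a map on $L^2$ that is continuous in probability. We write $\cN_A$ for the restriction of $\cN$ to $A\times\R$. By \eqref{levyito}, $W(f)$ is a function of $\cN_A$ when $f$ vanishes outside $A$. All $\sigma$-fields are completed.

\subsection{Determination by an open set}

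\begin{definition}
For a L\'evy noise $W$ and $s>0$, the fractional field and its local $\sigma$-fields are
\[
X(f)=W(L^{-s}f)\quad(f\in\cH),\qquad\cF_U=\sigma\bigl(X(f):f\in\cH\cap L^2(U)\bigr).
\]
For $W=W_{K,\alpha}$, this is the field $X_{s,\alpha}$ of \cite{BL24}.
\end{definition}

The test functions have mean zero, so $\cF_U$ records the field on $U$ only up to an additive constant.

\begin{theorem}\label{main}
Let $s>0$ and $\alpha\in(0,2]$, let $X=X_{s,\alpha}$, and let $U\subset K$ be nonempty and open.
\begin{enumerate}
\item If $\alpha<2$ and $s\notin\N$, then
\[
\cF_U=\cF_K=\sigma(\cN).
\]
The same holds for $s\notin\N$ and every L\'evy noise without Gaussian part.
\item If $\alpha=2$ or $s\in\N$, then every cell disjoint from $U$ supports a function $f\in\cH$ such that the conditional law of $X(f)$ given $\cF_U$ has a density. The same holds for every $s>0$ and every L\'evy noise with nonzero Gaussian part.
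\end{enumerate}
\end{theorem}

When $s>d_h/d_w$, the field has a continuous version $\widetilde X_{s,\alpha}$, such that $X_{s,\alpha}(f)=\int f\widetilde X_{s,\alpha}\,d\mu$ almost surely for each $f\in\cH$ \cite[Sections 3.3 and 3.4]{BL24}.

\begin{corollary}\label{germ}
Let $\alpha<2$ and $s\notin\N$.
\begin{enumerate}
\item For every $x\in K$, the germ $\sigma$-field $\bigcap_{r>0}\cF_{B(x,r)}$ equals $\cF_K$.
\item If $s>d_h/d_w$, there is a Borel set $\mathcal C\subset C(K)$ with $\mathbb P(\widetilde X_{s,\alpha}\in\mathcal C)=1$ such that any two elements of $\mathcal C$ that agree on a nonempty open set are equal.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is immediate from Theorem \ref{main}. For each $U$ in a countable base of the topology, the theorem gives a Borel map $\Psi_U$ such that $\widetilde X_{s,\alpha}=\Psi_U(\widetilde X_{s,\alpha}|_{\overline U})$ almost surely. Let $\mathcal C$ be the set of continuous functions that satisfy all these identities.
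\end{proof}

\begin{remark}
\begin{enumerate}
\item Linear predictors do not detect this determinism. Let $\Phi$ be a localized eigenfunction that vanishes on $U$. For $f\in\cH\cap L^2(U)$ we have $\langle L^{-s}f,\Phi\rangle=0$, and therefore
\[
\|\Phi-L^{-s}f\|_\alpha\ge\|\Phi\|_2^2/\|\Phi\|_\infty,\qquad1\le\alpha\le2.
\]
For these $\alpha$, the variable $X_{s,\alpha}(\Phi)$ is not a limit in probability of linear functionals of the observations. Yet for $\alpha<2$ and $s\notin\N$ it is a function of them.
\item The local independence property of \cite{NS} fails as strongly as it can in this range: arbitrarily small neighbourhoods of two distinct points generate the same $\sigma$-field.
\item The theorem concerns exact observations. We make no claim about the stability of the reconstruction under measurement errors.
\end{enumerate}
\end{remark}

We prove the theorem in three parts. In Sections \ref{local} and \ref{global}, $W$ is any L\'evy noise without Gaussian part.

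\subsection{The $\sigma$-field of an open set}\label{local}

We first recover the atoms that lie in the observed set.

\begin{lemma}\label{inside}
For every $s>0$, the point process $\cN_U$ is $\cF_U$-measurable.
\end{lemma}

\begin{proof}
Fix a Borel set $A$ at positive distance from $K\setminus U$. We claim that for every Borel set $B\subset A$ there is $f_B\in\cH\cap L^2(U)$ with
\begin{equation}\label{approx}
\|L^{-s}f_B-\one_B\|_2\le C\mu(B),
\end{equation}
where $C$ does not depend on $B$.

Choose $t>0$ such that $\|P_t\one_B-\one_B\|_2\le\mu(B)$, and put $g=L^sP_t\one_B\in\cH$. By \eqref{fracoff}, $\|\one_{K\setminus U}\,g\|_2\le C\mu(B)$. If $\ker L$ consists of the constants, as it does here, let
\[
f_B=\one_U\Bigl(g-\frac1{\mu(U)}\int_Ug\,d\mu\Bigr).
\]
If $\ker L=\{0\}$, as in Section 4, let $f_B=\one_Ug$. In the first case $\int_Ug\,d\mu=-\int_{K\setminus U}g\,d\mu$, so in both cases $\|f_B-g\|_2\le C\mu(B)$. Now $L^{-s}$ is bounded, $L^{-s}g=P_t\one_B-\Pi_0\one_B$, and $\|\Pi_0\one_B\|_2\le\mu(B)$. This proves \eqref{approx}.

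Let $\mathcal P_n$ be finite Borel partitions of $A$ whose mesh tends to zero. Since $\mu$ has no atoms, $\sum_{B\in\mathcal P_n}\mu(B)^2\to0$. By \eqref{series}, \eqref{L2} and \eqref{approx}, for each fixed $k$,
\[
\limsup_{n\to\infty}\E\Bigl[\sum_{B\in\mathcal P_n}\Bigl(X(f_B)-\sum_{i\le k}\gamma_i\one_B(\xi_i)\Bigr)^2\Bigm|\gamma\Bigr]\le\sum_{i>k}\gamma_i^2.
\]
For large $n$, no two of the points $\xi_1,\dots,\xi_k$ lie in the same set of $\mathcal P_n$. Also, the map $v\mapsto\sum_Bv_B^3$ is Lipschitz on Euclidean balls, uniformly in the dimension. Letting $n\to\infty$ and then $k\to\infty$, we obtain
\[
\sum_{B\in\mathcal P_n}X(f_B)^3\longrightarrow\sum_i\gamma_i^3\one_A(\xi_i)\quad\text{in probability.}
\]
Hence the restriction to $U$ of the finite signed measure $\sum_i\gamma_i^3\delta_{\xi_i}$ is $\cF_U$-measurable. The $\xi_i$ are distinct, so this restriction determines $\cN_U$.
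\end{proof}

\begin{proposition}\label{visible}
If $s\notin\N$, then $\cF_U=\sigma(W(f):f\in\cV_U)$.
\end{proposition}

\begin{proof}
By Lemma \ref{inside}, $W(g)$ is $\cF_U$-measurable for every $g\in L^2(U)$. So $\cF_U$ is generated by the variables $W(L^{-s}f+g)$, with $f$ and $g$ as in Proposition \ref{runge}. That proposition and the continuity of $W$ give the result.
\end{proof}

\subsection{Reconstruction of the noise}\label{global}

\begin{lemma}\label{averages}
Let $b\in\cB$, and let $(f_n)$ be given by Lemma \ref{carrier}. As $N\to\infty$, the following limits hold in probability:
\begin{align}
\frac1N\sum_{n=1}^NW(f_n)^2&\longrightarrow\kappa\sum_i\gamma_i^2|b(\xi_i)|^2,\label{quadratic}\\
\frac1N\sum_{n=1}^NW(f_n)Z_n(\xi_j)&\longrightarrow\kappa\,\gamma_jb(\xi_j)\qquad\text{for every }j.\label{filter}
\end{align}
\end{lemma}

\begin{proof}
The functions $f_n$ are uniformly bounded, and $\mu(f_n)\to0$ by \eqref{meanzero}. For fixed $k$, put
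\[
Y_{n,k}=\sum_{i\le k}\gamma_i\,Z_n(\xi_i)\cdot b(\xi_i).
\]
By \eqref{series},
\[
\limsup_{N\to\infty}\E\Bigl[\frac1N\sum_{n=1}^N(W(f_n)-Y_{n,k})^2\Bigm|\gamma\Bigr]\le C\sum_{i>k}\gamma_i^2.
\]
By \eqref{orth}, almost surely,
\[
\frac1N\sum_{n=1}^NY_{n,k}^2\to\kappa\sum_{i\le k}\gamma_i^2|b(\xi_i)|^2,\qquad\frac1N\sum_{n=1}^NY_{n,k}Z_n(\xi_j)\to\kappa\,\gamma_jb(\xi_j)\quad(j\le k).
\]
We conclude by the Cauchy--Schwarz inequality, letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Assertion 1 of Theorem \ref{main}]
We work on the standard Borel space $\Omega=\ell^2\times(K\setminus V_*)^{\N}$ of pairs $(\gamma,\xi)$, with Borel versions of all random variables. For $b\in\cB$, put
\[
Q(b)=\sum_{i:\,\xi_i\notin K_o}\gamma_i^2|b(\xi_i)|^2.
\]
By Proposition \ref{visible} and \eqref{quadratic}, the corresponding sum over all $i$ is $\cF_U$-measurable. By Lemma \ref{inside}, so is the contribution of the atoms in $K_o$. Hence $Q(b)$ is $\cF_U$-measurable.

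Let $\cB_0$ be the rational span of a countable set spanning $\cB$. Let $(f_n^*)$ be the functions that Lemma \ref{carrier} associates with $b^*$. The random element
\[
O=\bigl(\cN_{K_o},\ (Q(b))_{b\in\cB_0},\ (W(f_n^*))_{n\ge1}\bigr)
\]
is $\cF_U$-measurable and takes values in a standard Borel space. By a diagonal argument, there is a deterministic sequence $N_k\to\infty$ along which \eqref{filter}, with $b=b^*$, holds almost surely for every $j$. Let $\Omega_0$ be a Borel set of probability one on which these limits hold and the sequence $(\xi_i)$ is generic.

Suppose that $\omega,\omega'\in\Omega_0$ satisfy $O(\omega)=O(\omega')$. They have the same atoms in $K_o$, with the same sizes. Their quadratic forms $Q$ agree on $\cB_0$, and hence on $\cB$. Let $y\notin K_o$ be an atom of $\omega'$, of size $\gamma'\ne0$. Then
\[
|b(y)|^2\le\gamma'^{-2}Q(b)\qquad\text{for all }b\in\cB.
\]
By Proposition \ref{locate}, $y$ is an atom of $\omega$. By symmetry, $\omega$ and $\omega'$ have their atoms at the same points. At such a point $y$, the size of the atom multiplied by the nonzero vector $\kappa b^*(y)$ equals
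\[
\lim_{k\to\infty}\frac1{N_k}\sum_{n=1}^{N_k}W(f_n^*)Z_n(y).
\]
This limit is the same for $\omega$ and $\omega'$. Thus $\cN(\omega)=\cN(\omega')$.

Let $E$ be an event of the form $\{\cN\in A\}$, with $A$ Borel. We have shown that the analytic sets $O(\Omega_0\cap E)$ and $O(\Omega_0\setminus E)$ are disjoint. By Lusin's separation theorem \cite[Theorem 14.7]{Kechris}, a Borel set separates them, and so $E\in\cF_U$. Therefore $\sigma(\cN)\subset\cF_U$. The inclusions $\cF_U\subset\cF_K\subset\sigma(\cN)$ are clear.
\end{proof}

\subsection{Gaussian noise and integer order}

\begin{proof}[Proof of Assertion 2 of Theorem \ref{main}]
Let $K'$ be a cell disjoint from $U$. If $\Phi$ is a localized eigenfunction supported in $K'$, with eigenvalue $\lambda>0$, then $X(\Phi)=\lambda^{-s}W(\Phi)$.

Suppose first that $W=W_0+cW_{K,2}$, where $c\ne0$ and $W_0$ is an independent noise without Gaussian part, possibly zero. The function $\Phi$ is orthogonal to $L^{-s}f$ for every $f\in\cH\cap L^2(U)$. So the Gaussian variable $W_{K,2}(\Phi)$ is independent of $\cF_U\vee\sigma(W_0)$. It follows that $X(\Phi)$ has a conditional density given $\cF_U$.

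Now let $W=W_{K,\alpha}$ with $\alpha<2$, and let $s\in\N$. For $f\in\cH\cap L^2(U)$, put $h_k=L^{-k}f$. Then $Lh_k=h_{k-1}$, and $h_0=0$ on $K'$. By uniqueness for the Dirichlet problem in $K'$, the restriction of $h_s$ to $K'$ is determined by the values of $h_1,\dots,h_s$ at the three corners of $K'$. The functions $\one_{K'}L^{-s}f$ therefore span a space of dimension $r\le3s$. Let $e_1,\dots,e_r$ be a basis of it. Then
\[
\cF_U\subset\sigma(\cN_{K\setminus K'})\vee\sigma(W(e_1),\dots,W(e_r)).
\]
Choose a localized eigenfunction $\Phi$ supported in $K'$ that is not in the span of the $e_k$. The vector $(W(e_1),\dots,W(e_r),W(\Phi))$ is independent of $\cN_{K\setminus K'}$. By linear independence its characteristic function is bounded by $\exp(-c|t|^\alpha)$, so this vector has a density. Hence $X(\Phi)$ has a conditional density given $\cF_U$.
\end{proof}

\section{Dirichlet fields and other spaces}

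\subsection{Dirichlet fractional stable fields}

Let $L=-\Delta_D$ be the Laplacian with Dirichlet conditions on $V_0$. Now $\ker L=\{0\}$ and $\cH=L^2$. The field $X(f)=W(L^{-s}f)$ and the $\sigma$-fields $\cF_U$ are defined as before. For stable noise this is the Dirichlet field of \cite[Section 4]{BL24}, which also has a continuous version when $s>d_h/d_w$.

\begin{theorem}\label{mainD}
Theorem \ref{main} and Corollary \ref{germ} hold for the Dirichlet fields.
\end{theorem}

\begin{proof}
The Dirichlet heat kernel is dominated by the Neumann one, so \eqref{HK} holds. Lemma \ref{offdiag}, Proposition \ref{runge} and Section \ref{local} therefore apply as written. Every cell also supports infinitely many localized Dirichlet eigenfunctions \cite{FS,BK}.

In the discrete arguments, we consider functions on $V_n$ that vanish on $V_0$, and we regard $D_n$ as an operator on $V_n\setminus V_0$. Its matrix is still integral, symmetric and nonnegative. Statements (D1) and (D2) remain valid, with all equations imposed on $V_n\setminus V_0$. Envelopes are defined as before, and Lemmas \ref{carrier} and \ref{module} are unchanged.

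Two points in Lemma \ref{separate} need checking. First, the graph $V_m\setminus V_0$ is connected and meets every cell of level $m\ge1$. So $(D_m-z)^{-1}\one_{K_o}$ is positive off $V_0$, and its envelope vanishes nowhere. Second, the random walk in Step 2 is now killed on $V_0$. The two neighbours of a point of $V_0$ are adjacent, so a shortest path between points outside $V_0$ does not visit $V_0$. Thus \eqref{decay} holds for $a\notin V_0$, which is all that is used. The rest of the proof does not involve the boundary condition.
\end{proof}

\begin{remark}
For $s=1/2$ and $\alpha=2$, the Dirichlet field is the Gaussian free field of the gasket. Its restrictions to the inside and the outside of a cell are conditionally independent given the three corner values. For $s=1/2$ and any $\alpha<2$, each of these two restrictions determines the other.
\end{remark}

\subsection{Other spaces}\label{other}

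The proofs of Lemma \ref{offdiag}, Proposition \ref{runge}, Lemma \ref{inside} and Proposition \ref{visible} use no property of the gasket beyond those listed in the next statement, and so they establish it.

\begin{theorem}\label{general}
Let $(K,d)$ be a compact metric space with a nonatomic probability measure $\mu$ of full support. Let $L\ge0$ be a self-adjoint operator on $L^2(K,\mu)$ whose kernel contains only constants. Assume that its heat kernel satisfies \eqref{HK} with $2\le d_w<4$. Then, for every L\'evy noise without Gaussian part, every noninteger $s>0$ and every nonempty open set $U$,
\[
\cF_U=\sigma\bigl(W(f):f\in\cV_U\bigr).
\]
\end{theorem}

If no eigenfunction vanishes on $U$, then $\cV_U=L^2$ and $U$ determines the field. Otherwise the answer depends on the space. For example, consider the Kirchhoff Laplacian on a star with three edges of equal length, and let $U$ lie in one edge. Exchanging the other two edges preserves the law of the noise and the field on $U$. It changes the sign of $X(\Phi)$ for every eigenfunction $\Phi$ that is antisymmetric under the exchange. Thus $\cF_U\ne\cF_K$ for stable noise, whatever the value of $s$. Theorem \ref{main} is therefore not a consequence of heat kernel bounds alone.

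\appendix
\section{Proof of Lemma \ref{offdiag}}

Assume that $\|g\|_1=\|\varphi\|_2=1$, and put $h(z)=\langle P_zg,\varphi\rangle$ for $\operatorname{Re}z>0$. By \eqref{HK} and the semigroup property,
\[
|h(z)|\le\|P_{\operatorname{Re}z}\,g\|_2\le C\bigl(1+(\operatorname{Re}z)^{-d_h/d_w}\bigr).
\]
This proves \eqref{sector} for $|z|\ge1/2$.

Let $r=|z|<1/2$. By symmetry we may assume that $0\le\arg z\le\vartheta$. Fix $\vartheta'\in(\vartheta,\pi/2)$, and consider the domain
\[
\{w:\ r/2<|w|<2r,\ 0<\arg w<\vartheta'\}.
\]
On its closure, $|h|\le Cr^{-d_h/d_w}$. On its real side, \eqref{HK} and the separation of the supports give $|h|\le Cr^{-d_h/d_w}e^{-cr^{-\beta}}$. By scaling, the harmonic measure of that side, seen from $z$, is at least a constant $\omega>0$ that depends only on $\vartheta$ and $\vartheta'$. The two-constants theorem yields
\[
|h(z)|\le Cr^{-d_h/d_w}e^{-c\omega r^{-\beta}}.
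\]
This implies \eqref{sector}, with a smaller constant $c$.

Fix an integer $k>s$. Cauchy's estimate on the disc of centre $t$ and radius $t/2$, together with \eqref{sector}, shows that $|\langle L^kP_tg,\varphi\rangle|\le C$ for $0<t\le1$. For $t\ge1$, the discreteness of the spectrum gives
\[
\|L^kP_tg\|_2\le\|L^kP_{t-1/2}\|\,\|P_{1/2}g\|_2\le Ce^{-ct}.
\]
Hence $|\langle L^kP_tg,\varphi\rangle|\le Ce^{-ct}$ for all $t>0$. Inserting this bound into
\[
L^sP_t=\frac1{\Gamma(k-s)}\int_0^\infty r^{k-s-1}L^kP_{t+r}\,dr
\]
proves \eqref{fracoff}. \qed

\end{document}
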